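\documentclass[reprint,amsmath,amssymb,aps]{revtex4-1}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}
\newcommand{\Cl}{C_{l_1}}

\begin{document}
\title{Bounding Entanglement Concurrence with the $l_1$-Norm of Coherence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Incoherent operations can turn the coherence of a $d$-level system into entanglement with an ancilla. Qi, Gao, and Yan [J. Phys. A \textbf{50}, 285301 (2017)] bounded the resulting entanglement concurrence from above by the coherence concurrence $C$, the convex roof of the $l_1$-norm of coherence. They also gave a lower bound that requires an ancilla with at least $d$ levels. Here we remove the convex roof from the first statement and the large ancilla from the second. We prove that the concurrence of every bipartite mixed state, in any finite dimensions, is at most its $l_1$-norm of coherence. This gives a closed-form conversion bound with optimal constant. It is never weaker than the bound $C$, and it can tend to zero on states for which that bound is vacuous. We then show that one ancilla qubit suffices to generate concurrence $C/(3d-5)$, a coefficient within a factor of three of the best possible. One qubit also yields at least a quarter of the square of the concurrence attainable with any ancilla, and the constant $1/4$ is optimal.
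\end{abstract}

\maketitle

\section{Introduction}

Superposition with respect to a preferred basis is responsible for interference, and it is consumed in many tasks of quantum metrology, thermodynamics, and computation. Baumgratz \emph{et al.} \cite{BCP} formulated its quantification as a resource theory, whose operational content has since been worked out in detail \cite{WY,SAP}. The simplest measure in this theory is the $l_1$-norm of coherence $\Cl$, which can be read off from the density matrix.

Entanglement concurrence $C_E$ is much less accessible. It has a closed form for two qubits \cite{Wootters}, but in higher dimensions it is given by a minimization over all pure-state decompositions \cite{Rungta}. Most known estimates are lower bounds, such as that of Ref.~\cite{CAF}. The standard upper bound uses the purity of a reduced state \cite{ZGZG}, and it can be maximal even for a diagonal density matrix.

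Streltsov \emph{et al.} \cite{Streltsov} showed that every coherent state can be entangled with an incoherent ancilla by an incoherent operation. Qi, Gao, and Yan \cite{QGY} quantified this conversion by concurrence. They introduced the coherence concurrence $C$, the convex roof of $\Cl$, and proved that the generated $C_E$ never exceeds $C$. They also proved that $\sqrt{2/[d(d-1)]}\,C$ can be reached when the ancilla has at least the dimension $d$ of the system. For such an ancilla, Zhu \emph{et al.} \cite{ZMCFV} then showed that the generalized CNOT gate is optimal, and they expressed the optimal yield as another convex roof.

These results leave a minimization over decompositions on both sides of the conversion. One cannot simply write $\Cl$ for $C$: the two differ already for a qutrit \cite{Xu}, and their ratio is unbounded as $d$ grows \cite{BMS}. Negativity is known to be bounded by $\Cl$ \cite{ZHC}, but this does not control concurrence, which can be positive when negativity vanishes. For two qubits, the inequality $C_E\leqslant\Cl$ was stated and tested numerically by Kairon \emph{et al.} \cite{KSA}. (The argument in their preprint bounds the largest absolute column sum of $\rho$ by $\Cl(\rho)$, which fails for diagonal states. We do not rely on it.)

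In this paper we prove $C_E\leqslant\Cl$ for all bipartite states in all finite dimensions, by constructing a decomposition that meets the bound. This strengthens the upper bound of Ref.~\cite{QGY} and bounds the optimal yield of Ref.~\cite{ZMCFV} in closed form. We also show that the lower bound of Ref.~\cite{QGY} survives, up to a universal constant, when the ancilla is reduced to a single qubit.

Section~II collects the definitions and the known results that we use. Section~III establishes the inequality between concurrence and the $l_1$-norm. Section~IV treats the conversion of coherence into entanglement, first with an arbitrary ancilla and then with a qubit. Section~V lists open questions and summarizes. The longer computations are in the appendices.

\section{Review of coherence measures and concurrence}

Fix a reference basis $\{\ket{i}\}_{i=1}^d$ with $d\geqslant2$. For a composite system the reference basis is the product of the local ones. Diagonal states are called incoherent, and $\rho_{\text{diag}}$ is the diagonal part of $\rho$. An incoherent operation is a channel $\Lambda[\rho]=\sum_nK_n\rho K_n^\dag$ in which each $K_n$ sends every basis vector to a multiple of a basis vector.

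For a positive semidefinite matrix $M$ of any trace, put
\begin{equation}
\Cl(M)=\sum_{i\neq j}|M_{ij}|.
\end{equation}
If an incoherent operation applied to $\rho$ gives the states $\sigma_n$ with probabilities $p_n$, then \cite{BCP}
\begin{equation}\label{mono}
\sum_np_n\Cl(\sigma_n)\leqslant\Cl(\rho).
\end{equation}

We absorb probabilities into vectors. A decomposition of $M$ is thus a finite sum $M=\sum_a\proj{x_a}$, and the convex roof of a function on vectors is the infimum of its sum over such decompositions. We need the functions
\begin{align}
C(x)&=\sum_{i\neq j}|x_i||x_j|,\\
G(x)&=2\Big(\sum_{i<j}|x_i|^2|x_j|^2\Big)^{1/2}\nonumber\\
&=\Big(2\|x\|^4-2\sum_i|x_i|^4\Big)^{1/2},\label{Gdef}\\
C_E(x)&=\big(2\|x\|^4-2\tr\tau_x^2\big)^{1/2}.
\end{align}
In the last line $\ket{x}$ is bipartite and $\tau_x$ is either partial trace of $\proj{x}$. The convex roofs are denoted by the same letters. Thus $C(\rho)$ is the coherence concurrence and $C_E(\rho)$ is the entanglement concurrence. All three roofs are homogeneous and subadditive. The measure $C$ also satisfies (\ref{mono}), and $C\geqslant\Cl$ \cite{QGY}.

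For a bipartite vector,
\[
\tr\tau_x^2\geqslant\sum_i\Big(\sum_j|x_{ij}|^2\Big)^2\geqslant\sum_{i,j}|x_{ij}|^4 .
\]
Hence every bipartite state obeys \cite{ZMCFV}
\begin{equation}\label{CEG}
C_E(\rho)\leqslant G(\rho).
\end{equation}

For a state $\rho$ of a $d$-level system $S$ and a $k$-level ancilla $A$, define the optimal yield
\begin{equation}
E_k(\rho)=\sup_{\Lambda}C_E\big(\Lambda[\rho\otimes\proj{1}^A]\big),
\end{equation}
where $\Lambda$ runs over the incoherent operations on $SA$. Let $E_\infty=\sup_kE_k$. Theorems 2 and 3 of Ref.~\cite{QGY} state that
\begin{equation}\label{old}
\sqrt{\frac{2}{d(d-1)}}\,C(\rho)\leqslant E_d(\rho)\leqslant E_\infty(\rho)\leqslant C(\rho),
\end{equation}
and the result of Ref.~\cite{ZMCFV}, specialized to concurrence, is
\begin{equation}\label{zhu}
E_d(\rho)=E_\infty(\rho)=G(\rho).
\end{equation}

Below, $\|\cdot\|_1$ and $\|\cdot\|_2$ are the trace norm and the Hilbert--Schmidt norm. We use three standard facts about positive semidefinite matrices $P$ and $Q$.

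(F1) If $P\leqslant Q$, then $\sqrt P\leqslant\sqrt Q$ \cite{Bhatia}.

(F2) $\|\sqrt P-\sqrt Q\|_2^2\leqslant\|P-Q\|_1$ \cite{PS}.

(F3) The infimum of $\sum_a\sqrt{\bra{v_a}P\ket{v_a}\bra{v_a}Q\ket{v_a}}$ over all decompositions $I=\sum_a\proj{v_a}$ equals $\|\sqrt P\sqrt Q\|_1$ \cite{FC}.

\section{Concurrence and the $l_1$-norm of coherence}

The bound of this section is expressed through the function
\begin{equation}
f(s)=\begin{cases}s,&0\leqslant s\leqslant1,\\[2pt]
\sqrt{2-s^{-2}},&s\geqslant1.\end{cases}
\end{equation}
Both branches are increasing and concave, and they agree in value and slope at $s=1$. Therefore $f$ is increasing and concave, and
\begin{equation}\label{fprop}
\min\{s,1\}\leqslant f(s)\leqslant s.
\end{equation}

We build a decomposition by comparing each diagonal entry $M_{kk}$ with the rest of its row,
\begin{equation}
\mu_k(M)=\sum_{j\neq k}|M_{kj}|.
\end{equation}
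If some diagonal entry dominates its row, we remove that row by one step of Cholesky elimination. The first lemma says that the removed vector costs no more than the resulting decrease in $l_1$-norm, and no more than the decrease in trace.

\emph{Lemma 1.} Let $M\geqslant0$, and let $k$ satisfy $M_{kk}>0$ and $\mu_k(M)\leqslant M_{kk}$. Put $\ket{x}=M\ket{k}/\sqrt{M_{kk}}$ and $M'=M-\proj{x}$. Then $M'\geqslant0$, $M'_{kk}=0$, and
\begin{equation}\label{lem1}
G(x)\leqslant\min\{\Cl(M)-\Cl(M'),\ \tr M-\tr M'\}.
\end{equation}

If no such row exists, then $M$ lies below a sum of two-level pure states with the same off-diagonal entries. Transferring that ensemble to $M$ gives the second lemma.

\emph{Lemma 2.} Let $M\geqslant0$ be nonzero, with $\mu_k(M)\geqslant M_{kk}$ for all $k$. Put $T=\tr M$ and $L=\Cl(M)$. Then $L\geqslant T$ and
\begin{equation}\label{lem2}
G(M)\leqslant T\sqrt{2-T^2/L^2}.
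\end{equation}

Both lemmas are proved in Appendix~A. Cholesky elimination and the two-level decomposition of diagonally dominant matrices are classical tools, and they were applied to the functional $C(M)+\tr M$ in Refs.~\cite{Balan,BMS}. The transfer of an ensemble from one operator to another is in the spirit of Nielsen's continuity argument \cite{Nielsen}. What is new here is the pair of estimates (\ref{lem1}) and (\ref{lem2}), which cover complementary cases and combine without any loss in the constant.

\emph{Theorem 1.} Every finite-dimensional state satisfies $G(\rho)\leqslant f(\Cl(\rho))$. In particular, every bipartite state satisfies
\begin{equation}\label{main}
C_E(\rho)\leqslant f\big(\Cl(\rho)\big)\leqslant\Cl(\rho).
\end{equation}

\emph{Proof.} Put $F(L,T)=Tf(L/T)$ for $L\geqslant0$ and $T>0$, and put $F(0,0)=0$. Concavity of $f$ and (\ref{fprop}) give
\begin{align}
F(L_1,T_1)+F(L_2,T_2)&\leqslant F(L_1+L_2,T_1+T_2),\label{super}\\
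\min\{L,T\}&\leqslant F(L,T).\label{minF}
\end{align}
We prove $G(M)\leqslant F(\Cl(M),\tr M)$ for all $M\geqslant0$, by induction on the number of nonzero diagonal entries. If there are none, then $M=0$ and the claim holds.

Let $M\neq0$, $L=\Cl(M)$, and $T=\tr M$. If $\mu_k(M)\geqslant M_{kk}$ for all $k$, the claim is Lemma~2. Otherwise $0\leqslant\mu_k(M)<M_{kk}$ for some $k$, and Lemma~1 gives $M=\proj{x}+M'$. Since $0\leqslant M'\leqslant M$ and $M'_{kk}=0$, the matrix $M'$ has fewer nonzero diagonal entries than $M$.

Write $L'=\Cl(M')$ and $T'=\tr M'$. Then $L-L'\geqslant0$ by (\ref{lem1}), and $T-T'>0$. Using (\ref{lem1}), (\ref{minF}), the induction hypothesis, and (\ref{super}), we get
\begin{align*}
G(M)&\leqslant G(x)+G(M')\\
&\leqslant F(L-L',T-T')+F(L',T')\leqslant F(L,T).
\end{align*}
This completes the induction. Inequality (\ref{main}) follows from (\ref{CEG}) and (\ref{fprop}). \hfill$\square$

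The proof is constructive. It uses at most one elimination step per basis vector, followed by at most two matrix square roots.

\emph{Corollary 1.} (1) Let $\mathcal N(\sigma)=\|\sigma^{T_A}\|_1-1$ be the negativity. Every maximally correlated state $\sigma=\sum_{i,j}\rho_{ij}\ket{ii}\bra{jj}$ satisfies $C_E(\sigma)\leqslant\mathcal N(\sigma)$.

(2) The concurrence of a bipartite state is at most the minimum of $\Cl$ over all choices of local bases.

For (1), the nonzero eigenvalues of $\sigma^{T_A}$ come from the list $\rho_{ii}$ and $\pm|\rho_{ij}|$ with $i<j$, so $\mathcal N(\sigma)=\Cl(\sigma)$. Part (2) holds because $C_E$ is invariant under local unitaries.

Part (1) extends a known relation for pure states \cite{ETS}. For general two-qubit states the inequality runs the other way \cite{VADM}. The minimum in part (2) is twice the two-sided negativity of quantumness \cite{NPA}.

\section{The conversion of coherence into entanglement}

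We first apply Theorem~1 to the right-hand side of (\ref{old}).

\emph{Theorem 2.} Let $\delta^A$ be an incoherent state of an ancilla of any finite dimension. Let an incoherent operation $\Lambda$ act on $\rho\otimes\delta^A$ and give the states $\sigma_n$ with probabilities $p_n$. Then
\begin{align}
C_E\big(\Lambda[\rho\otimes\delta^A]\big)&\leqslant\sum_np_nC_E(\sigma_n)\nonumber\\
&\leqslant f\big(\Cl(\rho)\big)\leqslant\Cl(\rho).\label{conv}
\end{align}
For each $d\geqslant2$ and each value of $\Cl$ in $[0,1]$, equality holds throughout for a suitable $\rho$ and $\Lambda$ with a qubit ancilla.

\emph{Proof.} The first inequality is convexity of $C_E$. By Theorem~1 and concavity of $f$,
\[
\sum_np_nC_E(\sigma_n)\leqslant f\Big(\sum_np_n\Cl(\sigma_n)\Big).
\]
By (\ref{mono}), the argument of $f$ is at most $\Cl(\rho\otimes\delta^A)=\Cl(\rho)$. This proves (\ref{conv}). For equality, a CNOT gate maps $(\cos\theta\ket{1}+\sin\theta\ket{2})\otimes\ket{1}$ to $\cos\theta\ket{11}+\sin\theta\ket{22}$. Every term in (\ref{conv}) then equals $|\sin2\theta|$. \hfill$\square$

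Since $\Cl\leqslant C$, Theorem~2 implies the upper bound in (\ref{old}). The gain can be arbitrarily large. Concurrence is always below $\sqrt2$, so that earlier bound says nothing about the following states.

\emph{Corollary 2.} For all large $d$ there is a $d$-level state with $C(\rho)=2$ for which Theorem~2 gives $E_\infty(\rho)=O(d^{-1/2})$.

\emph{Proof.} In our notation, Theorem~1 of Ref.~\cite{BMS} provides a constant $c>0$ and, for every $n$, an $n$-level state $\omega$ with
\[
1+C(\omega)\geqslant c\sqrt n\,[1+\Cl(\omega)].
\]
For large $n$ it follows that $C(\omega)\geqslant\frac c2\sqrt n\,[1+\Cl(\omega)]\geqslant2$. Take $d=n+1$, $\epsilon=2/C(\omega)$, and $\rho=\epsilon\,\omega\oplus(1-\epsilon)\proj{d}$. Convexity gives $C(\rho)\leqslant\epsilon C(\omega)$. Monotonicity under the measurement that separates the two blocks gives the reverse inequality. Hence $C(\rho)=2$, while $\Cl(\rho)=\epsilon\Cl(\omega)\leqslant4/(c\sqrt n)$. \hfill$\square$

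We turn to the left-hand side of (\ref{old}). The protocols of Refs.~\cite{Streltsov,QGY,ZMCFV} copy the basis label into the ancilla, which a qubit cannot hold when $d>2$. The next statement estimates what a qubit can achieve. It involves the skew-information coherence \cite{Yu}
\begin{equation}
J(\rho)=\sum_{i\neq j}\big|\bra{i}\sqrt\rho\ket{j}\big|^2 .
\end{equation}

\emph{Proposition.} For every state $\rho$ and every diagonal $\delta\geqslant0$ of arbitrary trace,
\begin{align}
E_2(\rho)&\geqslant\max\Big\{\frac{\Cl(\rho)}{d-1},\ J(\rho),\ \frac12\|\rho-\rho_{\text{diag}}\|_1\Big\},\label{low}\\
E_2(\rho)&\leqslant\|\rho-\delta\|_1.\label{up}
\end{align}

The proof is in Appendix~B. Taking $\delta=\rho_{\text{diag}}$ shows that $\|\rho-\rho_{\text{diag}}\|_1$ determines $E_2$ within a factor of two in every dimension. The first term of (\ref{low}) does not by itself give a bound of order $C/d$, because $C/\Cl$ is unbounded. The first two terms together do.

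\emph{Theorem 3.} With a single ancilla qubit, every $d$-level state satisfies
\begin{align}
E_2(\rho)&\geqslant\frac{C(\rho)}{3d-5},\label{q1}\\
E_2(\rho)&\geqslant\frac{\big(\sqrt{1+C(\rho)}-1\big)^2}{d-1},\label{q2}\\
E_2(\rho)&\geqslant\frac14E_\infty(\rho)^2.\label{q3}
\end{align}

\emph{Proof.} In Appendix~C we decompose $\rho$ into the columns of $\sqrt\rho$ and obtain
\begin{align}
C&\leqslant\Cl+2(d-2)J,\label{c1}\\
1+C&\leqslant\big(1+\sqrt{(d-1)J}\big)^2,\label{c2}\\
G^2&\leqslant4J.\label{c3}
\end{align}
By (\ref{low}), $\Cl\leqslant(d-1)E_2$ and $J\leqslant E_2$. Inserting these, and using (\ref{zhu}) in (\ref{c3}), gives the three claims. \hfill$\square$

Since $(3d-5)^2<9d(d-1)$, the coefficient in (\ref{q1}) is smaller than that in (\ref{old}) by a factor less than $3\sqrt2$ for every $d$. Some loss is unavoidable with a qubit, as the next corollary shows.

\emph{Corollary 3.} Let $\Psi$ be the projector onto $d^{-1/2}\sum_i\ket{i}$, and let $\rho_p=p\Psi+(1-p)I/d$ with $-1/(d-1)\leqslant p\leqslant1$.

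(1) $E_2(\rho_p)=|p|=C(\rho_p)/(d-1)$.

(2) For $p=-1/(d-1)$,
\[
\frac{E_2(\rho_p)}{E_\infty(\rho_p)^2}\leqslant\frac{d^2}{4(d-1)^2}.
\]

The computation is in Appendix~D. By (1), no coefficient above $1/(d-1)$ can hold in (\ref{q1}), so (\ref{q1}) is optimal within a factor of three. The right-hand side of (\ref{q2}) is $[1-O(C^{-1/2})]\,C/(d-1)$, so the best coefficient is approached as $C$ grows. By (2), the constant $1/4$ in (\ref{q3}) is the best one valid in all dimensions. Table~\ref{tab} compares the new bounds with the earlier ones.

\begin{table*}
\caption{\label{tab}Bounds relating coherence and entanglement concurrence for arbitrary mixed states.}
\begin{ruledtabular}
\begin{tabular}{llll}
Quantity&Ref.~\cite{QGY}&This work&Optimality\\ \hline
Concurrence of a bipartite state&$\leqslant C$&$\leqslant f(\Cl)\leqslant\Cl$&attained for each value $\Cl\leqslant1$\\
Yield, upper bound&$\leqslant C$&$\leqslant f(\Cl)\leqslant\Cl$&attained for each value $\Cl\leqslant1$\\
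Yield, lower bound&$\sqrt{2/[d(d-1)]}\,C$, $d$-level ancilla&$C/(3d-5)$, qubit ancilla&within a factor of three\\
Qubit versus arbitrary ancilla&none&$E_2\geqslant E_\infty^2/4$&best universal constant\\
\end{tabular}
\end{ruledtabular}
\end{table*}

\section{Outlook and conclusion}

Two quantitative questions remain open. The function $f$ is the best possible on $[0,1]$, but we do not claim this for its second branch. For $d\geqslant3$, the best coefficient in (\ref{q1}) lies between $1/(3d-5)$ and $1/(d-1)$, and we have not determined it. One may also ask whether Theorem~1 holds with a reference basis on one side only, the absolute values being replaced by trace norms of blocks. Inequality (\ref{block}) below confirms this when that side is a qubit.

We have shown that the $l_1$-norm of coherence bounds the entanglement concurrence of every bipartite state. The concurrence generated by incoherent operations is therefore limited by a quantity read off from the input, with no convex roof to evaluate. In the other direction, a single ancilla qubit converts coherence concurrence into entanglement with a coefficient of the same order $1/d$ as a $d$-level ancilla.

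\appendix

\section{Detailed proof of the lemmas for Theorem 1}

\subsection{Proof of Lemma 1}

The Cauchy--Schwarz inequality $|\bra{v}M\ket{k}|^2\leqslant M_{kk}\bra{v}M\ket{v}$ shows that $M'\geqslant0$. The entries of $M'$ are
\begin{equation}\label{schur}
M'_{ij}=M_{ij}-M_{ik}M_{kj}/M_{kk},
\end{equation}
so its $k$th row and column vanish. In the rest of this proof, $i$ and $j$ run over the indices different from $k$. Put
\[
u_j=\frac{|M_{jk}|}{M_{kk}},\qquad m=\sum_ju_j,\qquad h=\sum_{i<j}u_iu_j .
\]
By hypothesis $m\leqslant1$. We also have
\[
\sum_ju_j^2=m^2-2h,\qquad\sum_{i<j}u_i^2u_j^2\leqslant h^2,
\]
and $0\leqslant h\leqslant m^2/2\leqslant m$. Since $|x_k|^2=M_{kk}$ and $|x_j|^2=M_{kk}u_j^2$, Eq.~(\ref{Gdef}) gives
\begin{align}
G(x)&=2M_{kk}\Big(\sum_ju_j^2+\sum_{i<j}u_i^2u_j^2\Big)^{1/2}\nonumber\\
&\leqslant2M_{kk}\big(m^2-2h+h^2\big)^{1/2}\nonumber\\
&\leqslant2M_{kk}\big(m^2-2mh+h^2\big)^{1/2}\nonumber\\
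&=2M_{kk}(m-h).\label{Gx}
\end{align}

Deleting row and column $k$ lowers $\Cl$ by $2M_{kk}m$. By (\ref{schur}), each remaining off-diagonal entry grows in modulus by at most $M_{kk}u_iu_j$, and these increments sum to $2M_{kk}h$. Hence
\[
\Cl(M)-\Cl(M')\geqslant2M_{kk}(m-h).
\]
Finally, $1+m^2\geqslant2m$ gives
\[
\tr M-\tr M'=M_{kk}(1+m^2-2h)\geqslant2M_{kk}(m-h).
\]
Comparing the last two lines with (\ref{Gx}) proves (\ref{lem1}).

\subsection{Proof of Lemma 2}

Summing the hypothesis over $k$ gives $L\geqslant T>0$. For each pair $e=\{i,j\}$ with $i<j$, write $M_{ij}=|M_{ij}|\mathrm{e}^{\mathrm{i}\theta_{ij}}$ and define
\[
\ket{y_e}=\sqrt{|M_{ij}|}\,\big(\ket{i}+\mathrm{e}^{-\mathrm{i}\theta_{ij}}\ket{j}\big).
\]
Then $\sum_e\|y_e\|^2=L$, and
\[
N:=\sum_e\proj{y_e}=M+\sum_k\big[\mu_k(M)-M_{kk}\big]\proj{k}\geqslant M.
\]
In particular, the support of $M$ lies in that of $N$. With the inverse taken on the support of $N$, put
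\[
\ket{x_e}=M^{1/2}N^{-1/2}\ket{y_e}.
\]
These vectors satisfy $\sum_e\proj{x_e}=M$. By (F1),
\begin{equation}\label{overlap}
\sum_e\langle y_e|x_e\rangle=\tr\big(M^{1/2}N^{1/2}\big)\geqslant\tr M=T.
\end{equation}

Let $w_e=|\langle i|x_e\rangle|^2+|\langle j|x_e\rangle|^2$ be the weight of $x_e$ on the pair $e$. Since $y_e$ is supported on $e$, we have $|\langle y_e|x_e\rangle|\leqslant\|y_e\|\sqrt{w_e}$. Inequality (\ref{overlap}) and the Cauchy--Schwarz inequality then give
\begin{equation}\label{weight}
\sum_ew_e\geqslant T^2/L.
\end{equation}
Moreover, $2|\langle i|x_e\rangle|^4+2|\langle j|x_e\rangle|^4\geqslant w_e^2$, so (\ref{Gdef}) yields
\[
G(x_e)^2+w_e^2\leqslant2\|x_e\|^4.
\]
Apply the triangle inequality to the plane vectors $(G(x_e),w_e)$:
\[
\Big(\sum_eG(x_e)\Big)^2+\Big(\sum_ew_e\Big)^2\leqslant2\Big(\sum_e\|x_e\|^2\Big)^2=2T^2.
\]
With (\ref{weight}), this gives $G(M)^2\leqslant2T^2-T^4/L^2$, which is (\ref{lem2}).

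\section{Detailed proof of the Proposition}

\subsection{Proof of the lower bounds}

Consider a finite family of pairs of vectors $\ket{a_n},\ket{b_n}$ of the system, where zero vectors are allowed. Assume that $a_n$ and $b_n$ have disjoint supports in the reference basis for each $n$, and that
\[
\sum_n\big(\proj{a_n}+\proj{b_n}\big)=I.
\]
Adjust the phase of each $b_n$ so that $\bra{a_n}\rho\ket{b_n}\geqslant0$. On $SA$ define, for $\alpha=1,2$,
\[
K_{n\alpha}=\ket{11}\big(\bra{a_n}\otimes\bra{\alpha}\big)+\ket{22}\big(\bra{b_n}\otimes\bra{\alpha}\big).
\]
Then $\sum_{n,\alpha}K_{n\alpha}^\dag K_{n\alpha}=I$. Because the supports are disjoint, each $K_{n\alpha}$ sends a basis vector to a multiple of $\ket{11}$ or of $\ket{22}$. The operation is therefore incoherent.

Its output $\sigma$ on the input $\rho\otimes\proj{1}$ is supported on the span of $\ket{11}$ and $\ket{22}$, and $\bra{11}\sigma\ket{22}=\sum_n\bra{a_n}\rho\ket{b_n}$. A vector $\xi\ket{11}+\eta\ket{22}$ has concurrence $2|\xi\eta|$. The triangle inequality, applied to any decomposition of $\sigma$, gives $C_E(\sigma)\geqslant2|\bra{11}\sigma\ket{22}|$. Thus
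\begin{equation}\label{protocol}
E_2(\rho)\geqslant2\sum_n|\bra{a_n}\rho\ket{b_n}|.
\end{equation}

We use two families. They adapt two devices from coherence distillation: projection onto pairs of levels \cite{LRA}, and measurement within the blocks of a random partition \cite{WY}.

For the first, take $\ket{a}=\ket{i}/\sqrt{d-1}$ and $\ket{b}=\ket{j}/\sqrt{d-1}$ for each pair $i<j$. Then (\ref{protocol}) reads $E_2\geqslant\Cl/(d-1)$.

For the second, let $Z=\operatorname{diag}(z_1,\dots,z_d)$ with $z_i=\pm1$, and let $P_\pm=(I\pm Z)/2$. Choose orthonormal bases $\{a_n\}$ and $\{b_n\}$ of the ranges of $P_+$ and $P_-$ that realize the singular value decomposition of $P_+\rho P_-$. Pad the shorter list with zero vectors. Then
\begin{equation}\label{sign}
E_2(\rho)\geqslant2\|P_+\rho P_-\|_1=\tfrac12\|\rho-Z\rho Z\|_1.
\end{equation}
Now let the signs $z_i$ be independent and uniform. The mean of $Z\rho Z$ is $\rho_{\text{diag}}$, so convexity of the norm gives $E_2\geqslant\frac12\|\rho-\rho_{\text{diag}}\|_1$.

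Finally, put $R=\sqrt\rho$. Since $\sqrt{Z\rho Z}=ZRZ$, inequality (\ref{sign}) and (F2) give
\[
E_2(\rho)\geqslant\tfrac12\|R-ZRZ\|_2^2=\tfrac12\sum_{i\neq j}(1-z_iz_j)^2|R_{ij}|^2.
\]
The mean of $(1-z_iz_j)^2$ is $2$ for $i\neq j$, so $E_2\geqslant J$. This proves (\ref{low}).

\subsection{Proof of the upper bound}

Let $\sigma$ be any state of $SA$ with $A$ a qubit, and put $\Pi_\alpha=I\otimes\proj{\alpha}$. If $\tau_x$ is the $2\times2$ reduced matrix of a vector $\ket{x}$ on $A$, then
\[
C_E(x)=2\sqrt{\det\tau_x}\leqslant2\|\Pi_1x\|\,\|\Pi_2x\|.
\]
Every decomposition $I=\sum_a\proj{v_a}$ gives a decomposition of $\sigma$ into the vectors $\sqrt\sigma\ket{v_a}$. Apply (F3) with $P=\sqrt\sigma\,\Pi_1\sqrt\sigma$ and $Q=\sqrt\sigma\,\Pi_2\sqrt\sigma$. The polar decompositions $\Pi_1\sqrt\sigma=U\sqrt P$ and $\Pi_2\sqrt\sigma=V\sqrt Q$, with $U$ and $V$ unitary, show that $\|\sqrt P\sqrt Q\|_1=\|\Pi_1\sigma\Pi_2\|_1$. With $W=\Pi_1-\Pi_2$ we obtain
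\begin{equation}\label{block}
C_E(\sigma)\leqslant2\|\Pi_1\sigma\Pi_2\|_1=\tfrac12\|\sigma-W\sigma W\|_1.
\end{equation}

Now let $\Lambda$ be incoherent, and put $\sigma=\Lambda[\rho\otimes\proj{1}]$ and $\delta'=\Lambda[\delta\otimes\proj{1}]$. The matrix $\delta'$ is diagonal, so $W\delta'W=\delta'$. By the triangle inequality, the right-hand side of (\ref{block}) is at most $\|\sigma-\delta'\|_1$. Channels contract the trace norm of Hermitian operators, so this is at most $\|\rho-\delta\|_1$. This proves (\ref{up}).

\section{Detailed proof of Theorem 3}

Put $R=\sqrt\rho$ and $\ket{x_k}=R\ket{k}$, so that $\rho=\sum_k\proj{x_k}$. This is the ensemble associated with the square-root measurement \cite{HW}. Define
\[
r_k=R_{kk}\geqslant0,\quad m_k=\sum_{j\neq k}|R_{jk}|,\quad s_k=\sum_{j\neq k}|R_{jk}|^2,
\]
and
\[
t_k=m_k^2-s_k=\sum_{\substack{i\neq j\\ i,j\neq k}}|R_{ik}||R_{jk}|.
\]
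Then $r_k^2+s_k=\rho_{kk}$ and $\sum_ks_k=J$. The Cauchy--Schwarz inequality gives $m_k^2\leqslant(d-1)s_k$, and hence
\begin{equation}\label{tk}
\sum_kt_k\leqslant(d-2)J.
\end{equation}
Since $C(x_k)=2r_km_k+t_k$, we have
\begin{equation}\label{Cpgm}
C(\rho)\leqslant2\sum_kr_km_k+\sum_kt_k.
\end{equation}

For $i\neq j$, the identity $\rho=R^2$ reads
\[
(r_i+r_j)R_{ij}=\rho_{ij}-\sum_{k\neq i,j}R_{ik}R_{kj}.
\]
Taking moduli and summing over ordered pairs $i\neq j$ gives
\[
2\sum_kr_km_k\leqslant\Cl(\rho)+\sum_kt_k.
\]
Together with (\ref{tk}) and (\ref{Cpgm}), this proves (\ref{c1}).

Next, $\sum_kr_k^2\leqslant1$ and $\sum_km_k^2\leqslant(d-1)J$, so $\sum_kr_km_k\leqslant\sqrt{(d-1)J}$. Then (\ref{tk}) and (\ref{Cpgm}) give
\[
C(\rho)\leqslant2\sqrt{(d-1)J}+(d-1)J,
\]
which is (\ref{c2}).

Finally, (\ref{Gdef}) gives
\[
G(x_k)^2\leqslant2(\rho_{kk}^2-r_k^4)=2s_k(\rho_{kk}+r_k^2)\leqslant4s_k\rho_{kk}.
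\]
Therefore $G(\rho)\leqslant2\sum_k\sqrt{s_k\rho_{kk}}\leqslant2\sqrt J$, which is (\ref{c3}).

\section{Detailed proof of Corollary 3}

(1) We have $\Cl(\rho_p)=(d-1)|p|$. Thus (\ref{low}) gives $E_2(\rho_p)\geqslant|p|$, and (\ref{up}) with $\delta=(1-p)I/d$ gives $E_2(\rho_p)\leqslant|p|$.

Since $C\geqslant\Cl$, it remains to show that $C(\rho_p)\leqslant(d-1)|p|$. For $p\geqslant0$ this follows from convexity and $C(\Psi)=d-1$. For $p<0$, the state $\rho_p$ is a mixture of $I/d$ and
\[
\rho_*=\frac{I-\Psi}{d-1},
\]
with weight $(d-1)|p|$ on $\rho_*$. The state $\rho_*$ is the uniform mixture of the vectors $(\ket{i}-\ket{j})/\sqrt2$ with $i<j$. Hence $C(\rho_*)\leqslant1$, and convexity applies again.

(2) Here $\rho_p=\rho_*$. Let $\ket{x}$ be a unit vector in its support, and let $q=\max_i|x_i|^2$. Since the diagonal entries of the projector $I-\Psi$ equal $1-1/d$, we have $q\leqslant1-1/d$. If $q\geqslant1/2$, then
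\[
\sum_i|x_i|^4\leqslant q^2+(1-q)^2\leqslant1-\frac{2(d-1)}{d^2}.
\]
If $q<1/2$, then $\sum_i|x_i|^4\leqslant q<1/2$, and the same final bound holds. Thus $G(x)^2\geqslant4(d-1)/d^2$ for every unit vector in the support. By (\ref{zhu}), $E_\infty(\rho_*)^2\geqslant4(d-1)/d^2$. Part (1) gives $E_2(\rho_*)=1/(d-1)$, and the claim follows.

\end{document}
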